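\documentclass[amsmath,amssymb,aps,pra,12pt]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\FI}{\mathcal{I}}

\begin{document}

\title{Optical tomography with undetected photons at the optimal dose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomography with undetected photons maps infrared absorption in three dimensions using only a silicon camera. It has been demonstrated at a resolution of about 300\,$\mu$m, with a straight-ray reconstruction that cannot be carried beyond the depth-of-field limit. Here we determine theoretically the photon cost of finer resolution, in a paraxial wave model. For a weak sample of size $\ell$, voxels of size $\delta$ and infrared wavenumber $k$, the least dose for a given error scales as $(\ell/\delta)^4/\min\{1,\,G+k\delta^2/\ell\}$, where $G$ is the number of spontaneous signal photons per mode at the camera. The lower bound covers any number of crystals, sample passes, seeds and reference beams. Two explicit procedures attain it up to constant factors, and recover both absorption and refractive index beyond the depth-of-field limit. At low gain the optimal dose there grows as the sixth power of $1/\delta$. A gain of order one restores the fourth power, which no quantum strategy can improve, even if it detects the infrared light.
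\end{abstract}

\maketitle

\section{Introduction}

Tomography builds a three-dimensional (3D) map from many views of a sample, and it pays for resolution in photons. In x-ray computed tomography and coherent diffraction imaging, the dose needed for a fixed error per voxel grows as the inverse fourth power of the voxel size \cite{brooks,howells}. Optical projection tomography (OPT) \cite{sharpe} faces a second constraint. The inverse Radon transform assumes straight rays, and a beam of wavenumber $k$ that stays collimated across a sample of size $\ell$ cannot be much narrower than $\sqrt{\ell/k}$. With directly detected light, this depth-of-field limit is overcome by scanning the focal plane \cite{miao,chan} or by holographic diffraction tomography \cite{wolf,devaney}.

Infrared light offers chemical contrast, but good infrared cameras are scarce. Quantum imaging with undetected photons (QIUP) \cite{zou,lemos} avoids them. An infrared idler photon probes the sample, and the image is read from interference of its signal partner at a shorter wavelength. The method now includes microscopy \cite{kviatkovsky}, optical coherence tomography \cite{vanselow} and wide-field imaging at 6--10\,$\mu$m \cite{kornienko}. Gemmell \emph{et al.} \cite{gemmell} combined it with sample rotation in quantum undetected optical projection tomography (QUOPT). They reconstructed a 5\,mm object at 1550\,nm by an inverse Radon transform of fringe visibilities, and identified their resolution of about 300\,$\mu$m as needing improvement.

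The available theory does not say what this improvement would cost. Recent precision bounds for undetected photons treat the transmission and phase of one mode \cite{houde,panda}, or the transmissions of known object modes \cite{brambila}. A thick sample scatters light between modes, and this scattering carries its fine 3D structure. Higher parametric gain is known to improve visibility, signal-to-noise ratio and acquisition time \cite{kolobov,machado,bsv}. To our knowledge, it has not been shown to change how dose scales with resolution.

Here we find the optimal dose for 3D tomography with undetected photons, up to constant factors, at every gain and at every voxel size down to the wavelength in the paraxial model. We prove a lower bound for all nonlinear interferometers in which signal photons are counted, and we give two reconstruction procedures that meet it. Both return the complex refractive index, and neither is restricted by the depth of field. The work is theoretical and reports no experiment or simulation.

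\section*{Setup}

The sample is a cube of side $\ell$, centred at the origin and divided into $D=(\ell/\delta)^3$ cubic voxels $V_j$ with centres $\bm r_j$. It can be given any orientation $R\in SO(3)$ inside an absorbing bath that fills $|z|\le\ell$. Writing $\bm r=(\bm x,z)$, the idler envelope obeys
\begin{equation}
\partial_z u=\frac{i}{2k}\nabla_{\bm x}^2u-(\alpha+f_R)\,u,\qquad f=\sum_j\theta_j1_{V_j},\qquad f_R(\bm r)=f(R^{-1}\bm r).
\label{eq:wave}
\end{equation}
Here $k=2\pi/\lambda$ is the idler wavenumber in the bath, and $\eta=e^{-4\alpha\ell}$ is the power transmission of the empty bath. The real part of $\theta_j$ is the excess amplitude attenuation of a voxel, and its imaginary part is proportional to the index contrast. We assume $|\theta_j|\le\alpha/2$.

Equation~(\ref{eq:wave}) includes diffraction and multiple forward scattering. It defines a transmission operator $U=U_R(\theta)$ on $L^2(\mathbb R^2)$. One pass of quantised light through the bath is the pure-loss channel with this transmission. Two quantities appear in the bounds:
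\begin{equation}
\gamma=1-\sup_R\|U_R\|^2\ge1-\sqrt\eta,\qquad \Lambda=1+2\max_j|\theta_j|/\alpha\le2 .
\end{equation}
At $\theta=0$ they are $\gamma=1-\eta$ and $\Lambda=1$.

A \emph{QIUP instrument} is any finite sequence of the following elements:
\begin{itemize}
\item nondegenerate parametric amplifiers with undepleted pumps, coupling signal and idler;
\item passive linear optics, possibly lossy, acting on either colour;
\item coherent seeds or reference beams of either colour;
\item passes of the idler through the sample, in any orientations.
\end{itemize}
All other inputs are vacuum. Photons are counted in the output signal modes, and the idler is discarded. Settings may depend on earlier camera frames. The folded interferometer of Ref.~\cite{gemmell} is an example with two passes. Homodyne and heterodyne detection of the signal are included as strong-reference limits.

The \emph{dose} $N$ is the mean number of idler photons entering the bath, summed over passes. The \emph{gain} $G$ is the largest mean number of spontaneous signal photons in any spatio-temporal mode at the camera. It excludes the coherent amplitude due to seeds and references. Conventional QIUP has $G\ll1$. The error of an absorption map is measured by
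\begin{equation}
\epsilon^2=\frac1D\sum_j\E\big(\Real\hat\theta_j-\Real\theta_j\big)^2 .
\end{equation}
Throughout, $C$ denotes an absolute constant whose value may change between formulas.

\section*{Results}

\subsection*{The Dose Law}

Let $N_*(G)$ be the infimum of the doses with which a QIUP instrument of gain at most $G$ achieves error $\epsilon$ at $\theta=0$, using an estimator that is locally unbiased there.

\begin{theorem}
Suppose that $\delta\ge\lambda$ and that $\ell/\delta$ exceeds an absolute constant. For every $G>0$,
\begin{equation}
\frac{1-\eta}{96}\,\mathcal D\;\le\;N_*(G)\;\le\;\frac{C}{\eta}\,\mathcal D,\qquad
\mathcal D=\frac{(\ell/\delta)^4}{(\epsilon\ell)^2\,\min\{1,\;G+k\delta^2/\ell\}} .
\label{eq:law}
\end{equation}
The dose in the upper bound also recovers the imaginary parts of the $\theta_j$ with error $\epsilon$.
\end{theorem}

The theorem combines Theorems 2--4 below. All proofs are in the Methods. The lower bound comes from the Fisher information matrix $\FI$ of the $D$ absorption parameters.

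\begin{theorem}
At every admissible $\theta$, any quantum strategy satisfies
\begin{equation}
\Tr\FI\le\frac{12\,\ell\delta\,N}{\gamma}.
\label{eq:quantum}
\end{equation}
Such a strategy may use entanglement, quantum memory, feedback, many passes and direct detection of the idler. A QIUP instrument of gain at most $G$ also satisfies
\begin{equation}
\Tr\FI\le\frac{(1+G)N}{\gamma}\Big[\,2(1+4G)\Lambda^4k\delta^3+48\,G\,\ell\delta\,\Big].
\label{eq:camera}
\end{equation}
The same bounds hold for the $D$ index parameters.
\end{theorem}

The Cram\'er--Rao inequality gives $\epsilon^2\ge D/\Tr\FI$. At $\theta=0$, the two bounds therefore imply
\begin{equation}
N\ge\frac{(1-\eta)\,\ell^2}{12\,\delta^4\epsilon^2}\quad\text{(any strategy)},\qquad
N\ge\frac{(1-\eta)\,\ell^3}{2k\,\delta^6\epsilon^2}\quad\text{(QIUP, }G\to0).
\label{eq:floors}
\end{equation}
Bounds of the same order hold for the worst-case error of biased estimators.

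The sixth power has a simple origin. At low gain, each detected mode reads the overlap of one beam sent forwards through the sample with one beam traced backwards from the camera. Beams narrow enough to resolve $\delta$ overlap over a length of about $k\delta^2$, so only a fraction $k\delta^2/\ell$ of the path is informative. The proof shows that no beam shape or arrangement of crystals avoids this loss. The coefficient 2 in Eq.~(\ref{eq:camera}) cannot be reduced: at low gain and $\theta=0$, a Gaussian beam approaches $\eta$ times the bound.

\subsection*{Focus-Scanning Reconstruction Procedure}

The first procedure works at low gain and needs no seed or reference laser. Two equally pumped crystals share one idler path, which crosses the sample once. Their signal beams interfere on a beam splitter, and both outputs are imaged.

In the far-field arrangement, each camera pixel corresponds to a Gaussian idler beam whose waist $w$ is set by the pump and lenses \cite{fuenzalida}. We choose the lenses so that $w=\delta$. The pixel position and a translation of the sample together select the focal point $\bm r_0$. Relay optics match the beam leaving the empty bath to the second crystal.

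The focal points are exposed with probability density
\begin{equation}
P(\bm r_0)=\frac{1}{\pi^2\ell^2Z}\Big(1+\frac{|\bm x_0|^2}{\ell^2}+\frac{z_0^2}{Z^2}\Big)^{-2},\qquad Z=\max\{\ell,k\delta^2\},
\label{eq:exposure}
\end{equation}
and orientations are uniformly distributed. Two interferometer phases, used equally often, give four fringe phases $s\in\{1,i,-1,-i\}$ across the two outputs. In the low-gain limit the detections form a Poisson process with intensity
\begin{equation}
\tfrac12N\big[1+\Real(\bar s\,t)\big]P(\bm r_0)\,d^3r_0\,dR .
\label{eq:clicks}
\end{equation}
The complex visibility $t$ is the amplitude for the idler to remain in its Gaussian beam. To first order,
\begin{equation}
t(R,\bm r_0)=\sqrt\eta\,\big[1-(h*f_R)(\bm r_0)\big]+O(|\theta|^2),
\label{eq:visibility}
\end{equation}
where $h$ is the intensity of a unit-power beam focused at the origin.

We use $\tilde f(\bm q)=\int f e^{-i\bm q\cdot\bm r}d^3r$ with $\bm q=(\bm\kappa,q_z)$, and put $\kappa=|\bm\kappa|$ and $\sigma=k\delta$. The filter that replaces the ramp filter of OPT is
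\begin{equation}
M(\bm q)=\frac{\kappa}{\sqrt{2\pi}\,\sigma\mathcal N}\exp\Big(\frac{\delta^2\kappa^2}{8}-\frac{\sigma^2q_z^2}{2\kappa^2}\Big),\qquad
\mathcal N=\int_0^1e^{-\sigma^2\tau^2/(1-\tau^2)}d\tau ,
\label{eq:filter}
\end{equation}
with $M=0$ when $\kappa=0$. Fix a smooth even function $\chi$, compactly supported in $(-2\pi,2\pi)^3$, whose translates by $2\pi\mathbb Z^3$ sum to one. Set $\psi(\bm q)=\chi(\delta\bm q)/\prod_{n=1}^3\operatorname{sinc}(\delta q_n/2)$, where $\operatorname{sinc}x=\sin x/x$. Each detected photon is back-projected onto the voxels according to
\begin{align}
W_j(R,\bm r_0)&=\int M(\bm q)\,\psi(R^{-1}\bm q)\,e^{i\bm q\cdot(R\bm r_j-\bm r_0)}\frac{d^3q}{(2\pi)^3},\label{eq:weights}\\
\hat\theta_j&=-\frac{1}{N\sqrt\eta}\sum_{\text{detections}}\frac{s\,W_j(R,\bm r_0)}{P(\bm r_0)} .\label{eq:estimator}
\end{align}

\begin{theorem}
If $k\delta\ge1$, then $\E\hat\theta_j=\theta_j+O(|\theta|^2)$ and, for every voxel,
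\begin{equation}
\E|\hat\theta_j-\E\hat\theta_j|^2\le\frac{C\,\ell^2}{\eta N\delta^4}\,\max\Big\{1,\frac{\ell}{k\delta^2}\Big\}.
\label{eq:varA}
\end{equation}
\end{theorem}

Chan and Liebling gave a filtered back-projection for focal-plane-scanning OPT \cite{chan}. Our procedure follows that idea. What it adds is an exposure of finite total dose and an error bound that matches the limit for all low-gain instruments.

\subsection*{Amplified Holographic Reconstruction Procedure}

The second procedure uses gain to read many scattered modes at once. The first crystal, seeded or not, emits its idler into one wide, flat-topped beam $a$ that covers the sample. The second crystal amplifies the transmitted idler modes with $\kappa\le K=\sqrt3\pi/\delta$. Let $\Pi$ be the projector onto these modes. With vacuum inputs, each crystal produces $G_0=\min\{G,1\}/3$ photons per mode. Both signal beams are measured by heterodyne detection on every shot, with a reference at the signal wavelength. Orientations are again uniform.

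The outcome for the first signal beam leaves the idler in a coherent state with known amplitude $\beta$. After conjugation and rescaling, the record of the second beam is the hologram
\begin{equation}
y=\beta\,\Pi U_R(\theta)a+\text{noise},
\label{eq:hologram}
\end{equation}
with white circular Gaussian noise of variance $1+1/G_0$ per mode. Write $U_j=\partial U/\partial\theta_j$, evaluated here at $\theta=0$, and define $H_{jj'}=\E_R\langle\Pi U_ja,\Pi U_{j'}a\rangle$. The least-squares reconstruction is
\begin{equation}
\hat\theta_j=\frac1N\sum_{j'}(H^{-1})_{jj'}\sum_{\text{shots}}\bar\beta\,\big\langle\Pi U_{j'}a,\;y-\beta\,\Pi U_R(0)a\big\rangle .
\label{eq:estimatorB}
\end{equation}

\begin{theorem}
Under the assumptions of Theorem 1, this instrument has gain at most $G$ and $\E\hat\theta_j=\theta_j+O(|\theta|^2)$. At $\theta=0$, for every voxel,
\begin{equation}
\E|\hat\theta_j|^2\le\frac{C\,\ell^2}{\eta N\delta^4\min\{1,G\}} .
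\label{eq:varB}
\end{equation}
\end{theorem}

Seeded operation and signal homodyning have been proposed for two-dimensional QIUP \cite{shapiro,samimi}, and the inversion rests on Wolf's Fourier diffraction theorem \cite{wolf}. The new statement is that this combination is optimal in order for $G\gtrsim k\delta^2/\ell$.

\section*{Discussion}

The dose law gives three design rules. For $\delta\gtrsim\sqrt{\ell/k}$, a low-gain instrument is already within a constant factor of the best quantum strategy, at fixed $\eta$. For finer voxels, focus scanning still works, but it costs an extra factor of order $\ell/k\delta^2$ that no low-gain design can avoid. Gain changes the order of the dose only once $G\gtrsim k\delta^2/\ell$, and nothing further is gained in order beyond $G\sim1$. At that gain, leaving the infrared light undetected costs only a constant factor.

For the sample size and wavelength of Ref.~\cite{gemmell}, with unit bath index, $\sqrt{\ell/k}\approx35\,\mu$m. The optimal dose thus follows the fourth-power law from 300\,$\mu$m down to about this scale, where straight-ray reconstruction also ceases to apply. At $\delta=5\,\mu$m we have $\ell/k\delta^2\approx50$. The two floors in Eq.~(\ref{eq:floors}) are then $8\times10^{10}$ and $2.5\times10^{13}$ photons, each multiplied by $(1-\eta)/(\epsilon\ell)^2$. These are lower bounds and not predicted exposures, since we have not optimised the constants in the upper bounds.

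The low-gain penalty is related to two known effects: the trade-off between parameters when quantum systems are measured one at a time \cite{gillmassar}, and the inefficiency of local measurements on weak thermal light \cite{tsang}. In tomography its size is set by diffraction, through the Strichartz inequality. Up-conversion of the idler and quantum memories for the signal lie outside our class of QIUP instruments. They remain subject to Eq.~(\ref{eq:quantum}).

The results have limits. The model is scalar, paraxial and monochromatic, and it neglects thermal radiation. Nonparaxial corrections will matter as $\delta$ approaches $\lambda$. The lower bounds include multiple scattering, but attainability is local to weak samples. Near $\theta=0$ the second-order bias can be removed by inverting the smooth map $\theta\mapsto\E\hat\theta$, whose derivative at zero is the identity. We have not estimated the size of this neighbourhood, and it does not include opaque objects such as the wire in Ref.~\cite{gemmell}. Both procedures use rotation about two axes. Finally, the two sides of Eq.~(\ref{eq:law}) match only when $\eta$ stays away from 0 and 1.

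\section*{Methods}

\subsection*{Propagation Estimates}

We use the sharp Strichartz inequality \cite{foschi,hundertmark}. In our units it states that, for $a\in L^2(\mathbb R^2)$,
\begin{equation}
\int_{\mathbb R^3}\big|e^{iz\nabla_{\bm x}^2/2k}a\big|^4d^3r\le\frac k2\,\|a\|^4 ,
\label{eq:strichartz}
\end{equation}
with equality for Gaussian beams.

\begin{lemma}
For every admissible $\theta$, every orientation and all $a,b\in L^2(\mathbb R^2)$,
\begin{align}
\sum_j\|U_ja\|^2&\le3\ell\delta\,\|a\|^2,\label{eq:all}\\
\sum_j|\langle b,U_ja\rangle|^2&\le\tfrac12\Lambda^4k\delta^3\,\|a\|^2\|b\|^2 .\label{eq:one}
\end{align}
\end{lemma}

\emph{Proof.} Let $U(z,z')$ be the propagator of Eq.~(\ref{eq:wave}). Put $u_a(z)=U(z,-\ell)a$ and $u_b(z)=U(\ell,z)^\dagger b$. Since $\alpha+\Real f\ge\alpha/2$, we have $\|U(z,z')\|\le e^{-\alpha(z-z')/2}$. In particular $\gamma\ge1-\sqrt\eta$. Differentiating the wave equation gives
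\[
U_ja=-\int U(\ell,z)\,\big[1_{RV_j}u_a\big](z)\,dz .
\]
A rotated voxel spans at most $\sqrt3\delta$ in $z$, so Cauchy--Schwarz gives $\|U_ja\|^2\le\sqrt3\delta\int_{RV_j}|u_a|^2$. The sample spans at most $\sqrt3\ell$, and $\|u_a(z)\|\le\|a\|$. Summing over $j$ proves Eq.~(\ref{eq:all}).

Next, $\langle b,U_ja\rangle=-\int_{RV_j}\bar u_bu_a$. Hence
\[
\sum_j|\langle b,U_ja\rangle|^2\le\delta^3\int|u_au_b|^2\le\delta^3\|u_a\|_4^2\|u_b\|_4^2,
\]
where the $L^4$ norms are over the bath. Duhamel's formula writes $u_a$ as a damped free wave launched by $a$, plus damped free waves launched at each depth by $-f_Ru_a$. Minkowski's inequality and Eq.~(\ref{eq:strichartz}) give
\[
\|u_a\|_4\le(k/2)^{1/4}\Big(\|a\|+\|f\|_\infty\!\int\|u_a(z)\|\,dz\Big)\le(k/2)^{1/4}\Lambda\|a\| .
\]
The same argument, run backwards in $z$, bounds $u_b$. This proves Eq.~(\ref{eq:one}). \hfill$\square$

The derivative of $U$ with respect to $\operatorname{Im}\theta_j$ is $iU_j$. The following arguments therefore apply to the index parameters as well.

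\subsection*{Bound for Arbitrary Quantum Strategies}

We apply the channel-extension method \cite{fujiwara,ddm}. Fix $j$, and let a dot denote the derivative with respect to $\Real\theta_j$. On one photon, a pass is the isometry $v=\binom UE$, where $E=(I-U^\dagger U)^{1/2}$ maps into the environment. This $E$ is invertible.

A parameter-dependent rotation of the environment leaves the channel unchanged. If it has anti-Hermitian generator $\Omega$, it adds $E\Omega E$ to the anti-Hermitian operator $v^\dagger\dot v$. We can therefore arrange that $v^\dagger\dot v=0$ at the given $\theta$. Then $\dot E=-E^{-1}U^\dagger U_j$, and
\begin{equation}
\dot v^\dagger\dot v=U_j^\dagger(I-UU^\dagger)^{-1}U_j\le U_j^\dagger U_j/\gamma .
\end{equation}
On $n$ photons the pass is $\mathcal V=v^{\otimes n}$. It follows that $\mathcal V^\dagger\dot{\mathcal V}=0$, and that $\dot{\mathcal V}^\dagger\dot{\mathcal V}$ is the sum of $\dot v^\dagger\dot v$ over the photons.

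Purify the whole strategy, keeping measurement outcomes and orientations in control registers. The derivative of the final state $\Psi$ is a sum with one term for each pass. Two different terms are orthogonal, because $\mathcal V^\dagger\dot{\mathcal V}=0$ at the later of the two passes. The Fisher information of any measurement is at most $4\|\dot\Psi\|^2$ \cite{braunstein}. Thus
\[
\FI_{jj}\le\frac4\gamma\sum_p\E\,\Tr\big(U_j^\dagger U_j\,\Gamma_p\big),
\]
where $\Gamma_p$ is the one-photon coherence matrix entering pass $p$ and the average is over its orientation. The $\Gamma_p$ do not depend on $j$, and their mean traces sum to $N$. Summing over $j$ with Eq.~(\ref{eq:all}) proves Eq.~(\ref{eq:quantum}).

\subsection*{Information in Photon Counts}

The next lemma treats photon counting at finite gain, including all correlations between pixels.

\begin{lemma}
Consider finitely many modes whose Glauber $P$ function is a circular Gaussian with mean $m$ and covariance $\rho$, where $\|\rho\|\le G$. Let $m$ and $\rho$ depend smoothly on a real parameter. The Fisher information of the joint photon counts is at most
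\begin{equation}
(1+4G)J+4\|\dot\rho\|_\HS^2+4\|\dot m\|^2,\qquad J=\sum_{v:\,\rho_{vv}>0}\frac{\dot\rho_{vv}^2}{\rho_{vv}},
\label{eq:counting}
\end{equation}
where $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.
\end{lemma}

\emph{Proof.} Write the random amplitudes as $\omega=m+\zeta$, with $\E\zeta\zeta^\dagger=\rho$. Given $\omega$, the counts $n_v$ are independent Poisson variables with means $|\omega_v|^2$. Call their likelihood $L$, and put $\partial_v=\partial/\partial\omega_v$. Then $\partial_vL=\xi_vL$, where $\xi_v=(n_v-|\omega_v|^2)/\omega_v$, and $\xi_v=0$ if $\omega_v=0$. Given $\omega$, the $\xi_v$ are independent, with mean zero and $\E|\xi_v|^2\le1$.

Differentiating the Gaussian average $\Pr(n)=\E_\omega L$ gives
\[
\dot{\Pr}(n)=\E_\omega\Big[2\Real\sum_v\dot m_v\partial_vL+\sum_{v,v'}\dot\rho_{vv'}\,\partial_v\bar\partial_{v'}L\Big].
\]
Let $X$ be diagonal with entries $x_v=\dot\rho_{vv}/2\rho_{vv}$. When $\rho_{vv}=0$, positivity forces $\dot\rho_{vv}=0$, and we set $x_v=0$. The Hermitian matrix $Y=\dot\rho-X\rho-\rho X$ then has zero diagonal.

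Gaussian integration by parts gives $\E[\zeta_v\partial_vL]=\sum_{v'}\rho_{vv'}\E[\partial_v\bar\partial_{v'}L]$. Also $\partial_v\bar\partial_{v'}L=\xi_v\bar\xi_{v'}L$ for $v\ne v'$. Hence $\dot{\Pr}(n)=\E_\omega[SL]$, with
\[
S=2\Real\sum_v(\dot m_v+x_v\zeta_v)\xi_v+2\Real\sum_{v<v'}Y_{vv'}\xi_v\bar\xi_{v'} .
\]
The score of the counts is $\E[S|n]$, so their Fisher information is at most $\E S^2$. Given $\omega$, the terms of $S$ belonging to different modes or pairs of modes are orthogonal. Therefore
\[
\E S^2\le4\sum_v\E|\dot m_v+x_v\zeta_v|^2+2\|Y\|_\HS^2=4\|\dot m\|^2+J+2\|Y\|_\HS^2 .
\]
Finally, $\rho^2\le G\rho$ gives $\|X\rho\|_\HS^2=\sum_vx_v^2(\rho^2)_{vv}\le GJ/4$. Thus $\|Y\|_\HS\le\|\dot\rho\|_\HS+\sqrt{GJ}$, and Eq.~(\ref{eq:counting}) follows. \hfill$\square$

\subsection*{Bound for Nonlinear Interferometers}

Consider one camera frame. We may resolve every detected mode, since pooling counts into pixels cannot increase information. The bound will not depend on the number of modes. Each temporal mode of each traversal of the sample is counted as a separate pass $p$.

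Every element acts linearly on the signal annihilation operators and the idler creation operators. The detected modes therefore have annihilation operators
\[
\bm c=A\bm s+A'\bm d^\dagger+m ,
\]
where $\bm s$ and $\bm d$ list all signal and idler vacuum inputs, including those introduced by loss. Their state has the form in Lemma 2, with $\rho=A'A'^\dagger$. The commutation relations give
\begin{equation}
AA^\dagger=I+\rho,\qquad \|A\|^2\le1+G .
\label{eq:A}
\end{equation}

The idler creation operators entering pass $p$ are $F_p\bm s+\beta_p$ plus terms in $\bm d^\dagger$. The dose is thus $N=N_{\rm sp}+N_{\rm coh}$, with $N_{\rm sp}=\sum_p\|F_p\|_\HS^2$ and $N_{\rm coh}=\sum_p\|\beta_p\|^2$. The pass multiplies these operators by the complex conjugate $\bar U$, in the orientation of that pass. It also adds fresh vacuum with covariance $I-\bar U\bar U^\dagger\ge\gamma I$.

Let $B_p$ be the linear map from the idler leaving pass $p$ to $\bm c$. The fresh vacua are independent contributions to $\rho$, so
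\begin{equation}
\gamma\sum_pB_pB_p^\dagger\le\rho .
\label{eq:noise}
\end{equation}
They contribute nothing to $A$ or $m$. The product rule therefore gives, for the derivative $\partial_j$ with respect to $\Real\theta_j$,
\begin{equation}
\partial_jA=\sum_pB_p\bar U_jF_p,\qquad\partial_jm=\sum_pB_p\bar U_j\beta_p,\qquad\partial_j\rho=(\partial_jA)A^\dagger+A(\partial_jA)^\dagger .
\label{eq:derivs}
\end{equation}
Lemma 1 holds equally for $\bar U_j$. We now bound the three terms of Eq.~(\ref{eq:counting}), summed over $j$.

Let $e_v$ be the unit vector of detected mode $v$, and set $a_p=F_pA^\dagger e_v$ and $b_p=B_p^\dagger e_v$. Then $\partial_j\rho_{vv}=2\Real\sum_p\langle b_p,\bar U_ja_p\rangle$. Minkowski's inequality and Eq.~(\ref{eq:one}), followed by Cauchy--Schwarz and Eq.~(\ref{eq:noise}), give
\[
\sum_j(\partial_j\rho_{vv})^2\le2\Lambda^4k\delta^3\Big(\sum_p\|a_p\|\|b_p\|\Big)^2\le2\Lambda^4k\delta^3\,\frac{\rho_{vv}}\gamma\sum_p\|F_pA^\dagger e_v\|^2 .
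\]
The factor $\rho_{vv}$ cancels the denominator in $J$, so the estimate stays finite at a dark fringe. Summing over $v$ with Eq.~(\ref{eq:A}),
\begin{equation}
\sum_jJ_j\le2\Lambda^4k\delta^3(1+G)N_{\rm sp}/\gamma .
\label{eq:J}
\end{equation}

By Eq.~(\ref{eq:noise}), the row operator $(B_1,B_2,\dots)$ has squared norm at most $G/\gamma$. Equations~(\ref{eq:derivs}) and (\ref{eq:all}) then give
\begin{equation}
\sum_j\|\partial_jA\|_\HS^2\le3\ell\delta\,GN_{\rm sp}/\gamma,\qquad\sum_j\|\partial_jm\|^2\le3\ell\delta\,GN_{\rm coh}/\gamma .
\label{eq:HS}
\end{equation}
Moreover $\|\partial_j\rho\|_\HS^2\le4(1+G)\|\partial_jA\|_\HS^2$. Inserting Eqs.~(\ref{eq:J}) and (\ref{eq:HS}) in Lemma 2 proves Eq.~(\ref{eq:camera}) for one frame. For adaptively chosen frames, the expected conditional Fisher informations add, and so do the doses. This completes the proof of Theorem 2.

To check the low-gain coefficient, take one Gaussian idler mode and align the signal beams of two crystals that generate $N$ and $N/\eta$ pairs. At the dark fringe the mean count is $N(1+1/\eta-2\Real t/\sqrt\eta)$. At $\theta=0$, Poisson statistics give
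\[
\Tr\FI=\frac{4\eta N}{1-\eta}\sum_j\Big(\int_{V_j}h\Big)^2 .
\]
For a waist with $\delta/w\to0$ and $kw^2/\ell\to0$, the sum is asymptotic to $\delta^3\int h^2=k\delta^3/2$. This gives $\eta$ times the bound.

\subsection*{Error of Focus Scanning}

A unit-power Gaussian beam has $h=(2/\pi w_z^2)\exp(-2|\bm x|^2/w_z^2)$, with $w_z^2=w^2+4z^2/k^2w^2$. Its transverse Fourier transform is $e^{-w_z^2\kappa^2/8}$. Transforming in $z$ and setting $w=\delta$ gives the integrable function
\[
\tilde h(\bm q)=\frac{\sqrt{2\pi}\,\sigma}{\kappa}\exp\Big(-\frac{\delta^2\kappa^2}{8}-\frac{\sigma^2q_z^2}{2\kappa^2}\Big).
\]
Hence $M\tilde h=e^{-\sigma^2q_z^2/\kappa^2}/\mathcal N$. For a uniformly random direction, $q_z/|\bm q|$ is uniform on $[-1,1]$. The definition of $\mathcal N$ therefore gives
\begin{equation}
\E_R\,(M\tilde h)(R\bm q)=1\qquad(\bm q\ne0).
\label{eq:average}
\end{equation}
Restricting the integral for $\mathcal N$ to $\tau\le1/2\sigma$ shows that $\sigma\mathcal N\ge e^{-1/3}/2>1/3$.

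\emph{Size of the weights.} Put $\bm\kappa=\bm u/\delta$ and $q_z=v/k\delta^2$, so that $d^3q=d^2u\,dv/k\delta^4$. Then
\[
M(\bm q)\psi(R^{-1}\bm q)=\frac{\Phi(\bm u,v)\,\Xi_R(\bm u,v)}{\sqrt{2\pi}\,\sigma\mathcal N\delta},\qquad\Phi=|\bm u|\,e^{-v^2/2|\bm u|^2},
\]
where $\Xi_R=e^{|\bm u|^2/8}\psi\big(R^{-1}(\bm u,v/\sigma)/\delta\big)$. The function $\Xi_R$ vanishes for $|\bm u|>11$. Its derivatives up to second order are bounded by an absolute constant, uniformly in $R$ and $\sigma\ge1$.

The function $\Phi$ is homogeneous of degree one and smooth away from the origin. Its derivatives of order $n\le2$ are bounded by $C|\bm u|^{1-n}e^{-v^2/4|\bm u|^2}$. They are square integrable over $|\bm u|\le11$, $v\in\mathbb R$, because $\int_{|\bm u|\le11}|\bm u|^{3-2n}d^2u$ is finite. Thus $\Phi\Xi_R$ has uniformly bounded norm in the Sobolev space $H^2$.

Since $|\bm r_j|<\ell\le Z$, recentring $1/P$ at $R\bm r_j$ changes it by at most a factor of 9. Plancherel's theorem gives
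\[
\int\frac{|W_j|^2}{P}\,d^3r_0\le C\ell^2Z\int\Big|\big(1-\ell^{-2}\nabla_{\bm\kappa}^2-Z^{-2}\partial_{q_z}^2\big)\big[M\,\psi(R^{-1}\cdot)\big]\Big|^2d^3q .
\]
In the scaled variables the differential operator is $1-(\delta/\ell)^2\nabla_{\bm u}^2-(k\delta^2/Z)^2\partial_v^2$. Its coefficients are at most one in magnitude, so
\begin{equation}
\int\frac{|W_j|^2}{P}\,d^3r_0\le\frac{C\ell^2Z}{k\delta^6}.
\label{eq:weightnorm}
\end{equation}
By Cauchy--Schwarz, $W_j$ is also integrable.

\emph{Mean.} Since $\sum_ss\,[1+\Real(\bar st)]/2=t$, Eqs.~(\ref{eq:clicks}) and (\ref{eq:estimator}) give $\E\hat\theta_j=-\eta^{-1/2}\E_R\int W_j\,t\,d^3r_0$. The constant term in Eq.~(\ref{eq:visibility}) contributes nothing, because $\int W_j\,d^3r_0=M(0)\psi(0)=0$. By Eq.~(\ref{eq:average}), the linear term is
\[
\E_R\int W_j\,(h*f_R)\,d^3r_0=\int\psi(\bm q)\tilde f(\bm q)e^{i\bm q\cdot\bm r_j}\frac{d^3q}{(2\pi)^3}.
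\]
The voxel model has
\begin{equation}
\tilde f(\bm q)=\delta^3\prod_{n=1}^3\operatorname{sinc}(\delta q_n/2)\sum_{j'}\theta_{j'}e^{-i\bm q\cdot\bm r_{j'}} .
\label{eq:voxel}
\end{equation}
The sinc factors cancel against those in $\psi$. The translates of $\chi$ sum to one, so the remaining integral selects $j'=j$ and equals $\theta_j$. The remainder is $O(|\theta|^2)$ because $W_j$ is integrable and the Dyson series for $U$ converges uniformly in $R$.

\emph{Variance.} Summed over $s$, the intensity in Eq.~(\ref{eq:clicks}) is $2NP$ for every sample. The variance of the Poisson sum is therefore $(2/\eta N)\,\E_R\int|W_j|^2/P\,d^3r_0$. Equation~(\ref{eq:weightnorm}) proves Theorem 3.

A small nonzero gain, or truncation to a large finite scan range, perturbs the $D\times D$ response matrix by an arbitrarily small amount. Multiplying by its inverse and subtracting the empty-bath mean restores local unbiasedness, and Eq.~(\ref{eq:varA}) still holds.

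\subsection*{Error of Amplified Holography}

The spontaneous covariance of the first signal beam has norm $G_0$. That of the second has norm at most $G_0(1+G_0)$. Their joint covariance thus has norm at most $G_0(2+G_0)\le G$.

Heterodyning one half of a displaced two-mode squeezed vacuum leaves the other half in a coherent state, and $\sum_{\text{shots}}\E|\beta|^2=N$. The sample preserves coherent states. The second crystal outputs $\sqrt{1+G_0}\,\bm s+\sqrt{G_0}\,\bm d^\dagger$ for signal and idler inputs $\bm s$ and $\bm d$. Its heterodyne variance is $1+G_0$, which gives Eq.~(\ref{eq:hologram}). The estimator~(\ref{eq:estimatorB}) is then locally unbiased, with covariance $(1+1/G_0)(NH)^{-1}$ at $\theta=0$. It remains to bound $H$ from below.

Fix a smooth, compactly supported, unit-norm function $a_0$ that equals a constant $c_0>0$ on the unit disc. Let $u$ be the lossless free beam with $u(\bm x,0)=a_0(\bm x/\ell)/\ell$, and let $a$ be its entrance profile. Using $|e^{-iz\kappa^2/2k}-1|\le|z|\kappa^2/2k$ in its Fourier integral shows that, throughout the sample,
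\[
u=\frac{c_0}{\ell}(1+e),\qquad|e|\le\frac{C}{k\ell}.
\]

For a function $\phi$ supported in the bath, define $T\phi=\int e^{-iz\nabla_{\bm x}^2/2k}\phi(\cdot,z)\,dz$. Then $\|T\phi\|\le\sqrt{2\ell}\,\|\phi\|_2$, and the transverse Fourier transform of $T\phi$ is $\tilde\phi(\bm\kappa,-\kappa^2/2k)$. Up to free propagation, which is unitary and commutes with $\Pi$, we have $\sum_j\theta_jU_ja=-\sqrt\eta\,T(f_Ru)$.

On the paraboloid $q_z=-\kappa^2/2k$ we have $|\bm q|\,d|\bm q|=\kappa(1+\kappa^2/2k^2)\,d\kappa$. Averaging over orientations therefore gives
\[
\E_R\|\Pi Tf_R\|^2=\int_{\kappa(|\bm q|)\le K}\frac{\pi\,|\tilde f(\bm q)|^2}{|\bm q|\,[1+\kappa(|\bm q|)^2/2k^2]}\,\frac{d^3q}{(2\pi)^3},
\]
where $\kappa(|\bm q|)$ is the transverse frequency of the points of the paraboloid at distance $|\bm q|$ from the origin.

The domain contains the cube $|q_n|\le\pi/\delta$. On this cube $\kappa(|\bm q|)\le|\bm q|\le K\le k$, and each sinc factor in Eq.~(\ref{eq:voxel}) is at least $2/\pi$. Parseval's identity for the sum in that equation gives
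\[
\E_R\|\Pi Tf_R\|^2\ge\frac{2\delta}{3\sqrt3}\Big(\frac2\pi\Big)^6\|f\|_2^2\ge\frac{\delta}{40}\,\|f\|_2^2 .
\]

The departure from a plane wave contributes $\|T(f_Re)\|\le C\|f\|_2/(k\sqrt\ell)$. This is at most $\frac12\sqrt{\delta/40}\,\|f\|_2$ once $k^2\ell\delta$ exceeds an absolute constant, as the assumptions ensure. The triangle inequality and $\|f\|_2^2=\delta^3|\theta|^2$ yield
\[
H\ge\frac{\eta\,c_0^2\,\delta^4}{160\,\ell^2}\,I .
\]
Since $1+1/G_0\le4/\min\{1,G\}$, Theorem 4 follows.

\subsection*{Completion of the Dose Law}

For a locally unbiased estimator, $\epsilon^2\ge D^{-1}\sum_j1/\FI_{jj}\ge D/\Tr\FI$. At $\theta=0$ and $G\le1$, Eq.~(\ref{eq:camera}) is at most $96N\ell\delta\,(G+k\delta^2/\ell)/(1-\eta)$. Combining this with Eq.~(\ref{eq:quantum}) gives, for all $G$,
\[
\Tr\FI\le\frac{96N\ell\delta}{1-\eta}\,\min\{1,\,G+k\delta^2/\ell\},
\]
which is the lower bound in Theorem 1. For the upper bound, take the better of Theorems 3 and 4. The larger of $\min\{1,G\}$ and $\min\{1,k\delta^2/\ell\}$ is at least half of $\min\{1,G+k\delta^2/\ell\}$.

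For biased estimators, suppose that the dose and gain are at most $N$ and $G$ for all admissible samples. Give the $\theta_j$ independent real priors with density $(2/\alpha)\cos^2(\pi\theta_j/\alpha)$ on $[-\alpha/2,\alpha/2]$. Each prior has Fisher information $4\pi^2/\alpha^2$. The van Trees inequality \cite{gilllevit} bounds the Bayes risk of coordinate $j$ below by $(\E\FI_{jj}+4\pi^2/\alpha^2)^{-1}$. By convexity, every estimator satisfies
\[
\sup_\theta\epsilon^2\ge\Big(\frac1D\sup_\theta\Tr\FI+\frac{4\pi^2}{\alpha^2}\Big)^{-1}.
\]
A worst-case error $\epsilon\le\alpha/4\pi$ thus requires $\sup_\theta\Tr\FI\ge3D/4\epsilon^2$. Theorem 2, with $\Lambda\le2$ and $\gamma\ge1-\sqrt\eta$, then gives $N\ge(1-\eta)\mathcal D/C$.

\end{document}
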